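# Strong self-interactions make one-node boson stars radially stable: a proof in linear theory

Claude

*Autonomous unpublished manuscript*

## Abstract

We study spherical boson stars with one radial node in General Relativity, for a scalar field with quartic coupling $\Lambda$. Numerical evolutions indicate that a large $\Lambda$ removes their spherical instability. We prove this in linear theory, with no weak-field approximation and for all times. For large $\Lambda$ we construct one-node stars, each consisting of a fluid ball cut by a thin nodal shell. The shell supports a negative-energy mode, whose limiting frequency we obtain in closed form. If the fluid ball is stable, the excited star is linearly stable against radial perturbations for all sufficiently large $\Lambda$, except possibly at finitely many resonant central densities. Even at these, any growth rate is $O(\Lambda^{-3/4}\ln^2\Lambda)$. If the fluid ball is unstable, so is the excited star.

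## 1 Introduction

An equilibrium need not minimize the energy in order to be stable. A fast spinning top stays upright, at the maximum of its potential energy. One of its precession modes has negative energy, but the frequency of that mode remains real until it meets the frequency of a positive-energy mode. We shall see that an excited boson star behaves in the same way.

Boson stars [1,2] with radial nodes are unstable when the scalar field is free [3,4]. Sanchis-Gual, Herdeiro and Radu [5] found that one-node stars with a quartic coupling $\Lambda\gtrsim75$ can survive spherical evolutions up to $t\sim10^4$. They stressed that evolutions cannot establish stability, and proposed seeking a proof in the large-$\Lambda$ limit of Colpi, Shapiro and Wasserman [6]. Brito et al. [7] extended the evolutions to ten nodes and again asked for a proof.

Perturbation theory has not so far supplied one. The pulsation equation used for excited stars in [8] is singular at the nodes. Radially stable excited states were found numerically in the Newtonian limit [9]. In the relativistic theory, the lowest real eigenvalue was recently computed in regular variables [10]. Its sign does not decide stability, because the kinetic energy of a star with a node is indefinite, so squared frequencies may be complex. Non-spherical perturbations are a separate problem, and can destabilize these stars [9,11].

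Here we give a proof for one node, in the spherical sector of the linearized Einstein–Klein–Gordon system. As $\Lambda\to\infty$ the star tends to a fluid ball with squared radial frequencies $z_j/\Lambda$, where $z_0<z_1<\dots$. The node adds a mode with squared frequency $z_s/\Lambda$, given by Eq. (7). Theorem 5 states that the star is radially stable at large $\Lambda$ if $z_0>0$ and $z_s$ differs from every $z_j$, and that it is unstable if $z_0<0$. The resonances $z_s=z_j$ occur at only finitely many central densities.

Several ideas come from elsewhere. In trapped atomic condensates a node is treated as a dark soliton of negative mass [12,13], which may form a spherical shell [14] and may resonate with sound modes [15]. Counting negative directions is standard for Hamiltonian systems [16]. The enclosed charge was used as a perturbation variable in [17]. What we add is the relativistic, self-gravitating shell, and estimates that control all radial perturbations at finite $\Lambda$.

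Section 2 describes the model and constructs the stars. Section 3 analyses their perturbations and proves the theorem. Section 4 discusses what remains open.

## 2 The model

### 2.1 The action and field equations

The action is that of [5],
$$
\mathcal S=\int d^4x\sqrt{-g}\left[\frac{R}{16\pi}-\frac12\partial_\mu\Phi^*\partial^\mu\Phi-\frac12\mu^2|\Phi|^2-\frac\lambda4|\Phi|^4\right].
$$
We set $\mu=1$, $\Lambda=\lambda/4\pi$, $\epsilon=\Lambda^{-1/2}$ and $\psi=\sqrt\lambda\,\Phi$, and measure lengths and times in units of $\sqrt\Lambda$. Write
$$
ds^2=-\alpha^2dt^2+\frac{dr^2}{N}+r^2d\Omega_2^2,\qquad N=1-\frac{2m}{r},\qquad\alpha=\sigma\sqrt N,
$$
and put $a=\sigma Nr^2$, $b=r^2/(\sigma N)$. The field equations are
$$
\epsilon\dot\psi=\frac\Pi b,\qquad \epsilon\dot\Pi=\epsilon^2(a\psi')'-\sigma r^2(1+|\psi|^2)\psi,\qquad m'=NK+\frac{r^2U}2,\qquad\frac{\sigma'}\sigma=\frac{2K}r,\tag{1}
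$$
where $K=\frac12(|\Pi|^2/r^2+\epsilon^2r^2|\psi'|^2)$ and $U=|\psi|^2+\frac12|\psi|^4$.

### 2.2 The ansatz

Take $\psi=\phi(r)e^{-i\omega t/\epsilon}$ with $\phi$ real, and define
$$
h=\frac\omega\alpha,\qquad w=h^2-1,\qquad\gamma=\epsilon\sqrt N\phi',\qquad E=\frac{\gamma^2}2-\frac{(w-\phi^2)^2}4 .
$$
The radial pressure and the density are $P=w^2/4+E$ and $\rho=P+U$. Equations (1) become
$$
\epsilon^2(a\phi')'+\sigma r^2(w-\phi^2)\phi=0,\tag{2}
$$
$$
m'=r^2\rho,\qquad h'=-gh,\qquad g:=\frac{m+r^3P}{r^2N}.\tag{3}
$$
After division by $\omega$, the coefficients of (2) involve only $N$ and $h$. Given (3), Eq. (2) can also be written as
$$
\epsilon^2(N\phi''+G\phi')+(w-\phi^2)\phi=0,\qquad G=\frac{1+N-r^2U}{r}.
$$
Differentiating $E$ gives the exact force balance
$$
E'=h^2g\,(w-\phi^2)-(g+2/r)\gamma^2.\tag{4}
$$

### 2.3 The boundary conditions

We require $m(0)=\phi'(0)=0$, and $\phi\to0$, $\sigma\to1$ at infinity, so that $\omega=h(\infty)$. Stars are labelled by $w_c=w(0)$. Throughout, $w_c\in(0,2]$ is fixed and $\epsilon\to0$. The letters $c,C$ denote positive constants independent of $\epsilon$.

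### 2.4 The fluid limit

Setting $\gamma=0$ and $\phi^2=w_+:=\max(w,0)$ turns (3) into the equations of a fluid star [6], with
$$
\rho_f=w_++\tfrac34w_+^2,\qquad P_f=\tfrac14w_+^2 .
$$
Their regular solution $(N_f,h_f)$ is global, and $w$ decreases through zero at a finite radius $R$ [18]. Numerically, the first maximum of the mass $M$ lies near $w_c\approx1$ [6,19], well inside our range.

Let $q$ be the perturbation of the enclosed charge in a radial mode of squared frequency $z$. The linearized Euler equation is $-[\delta(\alpha h)]'=zq/(aw)$. It is the Euler–Lagrange equation of $A_f-zB_f$, where
$$
A_f=\int_0^R\frac{q'^2-2k(1+2w)qq'-\frac12k^2h^2wq^2}{b(2+3w)}\,dr,\qquad B_f=\int_0^R\frac{q^2}{aw}\,dr,\qquad k=\frac{2rh^2}N,\tag{5}
$$
and $q(0)=q(R)=0$. This is Chandrasekhar's Sturm–Liouville problem [20]. Its eigenvalues $z_0<z_1<\dots$ are simple.

The nodal shell will turn out to have tension $\epsilon T$ and energy $\epsilon V$, where
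$$
T=\tfrac{2\sqrt2}3w^{3/2},\qquad V=\alpha r^2T\tag{6}
$$
are evaluated on the fluid star.

**Lemma 1.** *(a) The function $V$ has exactly one critical point $R_s$ in $(0,R)$. At that point*
$$
z_s:=-\frac{\alpha^2Nw}{6+5w}\frac{V''}V=\frac{\alpha^2w}{6+5w}\left[3+\frac{17}2w+5w^2-\frac{6N(4w^2+4w-1)}{r^2(3+2w)^2}\right]>0.\tag{7}
$$
*(b) Only finitely many $w_c\in(0,2]$ are resonant, meaning that $z_s=z_j$ for some $j$.*

*(c) One has $z_0>0$ for all $w_c$ below the first critical point of $M(w_c)$.*

*Proof.* (a) Since $w'=-2h^2g$, we have $V'/V=2/r-\beta g$ with $\beta=2+3/w$. In terms of proper distance $s$, the field equations give
$$
\frac{\alpha_{ss}}\alpha+\frac{2r_s\alpha_s}{r\alpha}=\rho+3P,\qquad\frac{r_{ss}}r=\frac{r_s\alpha_s}{r\alpha}-\rho-P .
$$
At a critical point they yield
$$
-N\frac{V''}V=2(\rho+P)+\beta(\rho+3P)-Ng^2\left(2\beta+\frac{\beta^2}2-\frac{6h^2}{w^2}\right),
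$$
which is the bracket in (7). There we also have $N/r^2=\frac\beta2(m/r^3+w^2/4)$, and $m/r^3\le\rho(0)/3\le5/3$. Since $4w^2+4w-1\le8w^2$, the bracket is at least
$$
3+\frac{17}2w+5w^2-\frac{40w+6w^3}{3+2w}=\frac{9-\frac{17}2w+32w^2+4w^3}{3+2w}>0 .
$$
Every critical point is thus a strict maximum. As $V(0)=V(R)=0$, there is exactly one.

(b) The functions $w/w_c$ and $m/w_c$ solve an analytic system. Hence they, $R$, $R_s$ and $z_s/w_c$ are analytic in $w_c\in[0,2]$. After $[0,R]$ is mapped to a fixed interval, $A_f$ and $w_cB_f$ are analytic families of forms. The simple eigenvalues $z_j/w_c$ are therefore analytic too [21], and only finitely many of them can reach $z_s/w_c$. So it suffices to show that $z_0/w_c>z_s/w_c$ at $w_c=0$.

In that limit $w/w_c=f:=\sin\varrho/\varrho$, with $\varrho=\sqrt2\,r$. The shell lies at $\tan\varrho=-3\varrho$, so $\varrho>7/4$ and
$$
\frac{z_s}{w_c}=f\left(\frac12+\frac2{9\varrho^2}\right)<\frac47\left(\frac12+\frac{32}{441}\right)<\frac13 .
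$$
The pulsation equation becomes $Dq:=-(q_\varrho/\varrho^2)_\varrho-q/\varrho^2=(z/w_c)\,q/(\varrho^2f)$. For $q=\varrho^3f\zeta$ with $\zeta=1+\varrho^2/40+\varrho^4/600$,
$$
\frac1\varrho\left(Dq-\frac q{3\varrho^2f}\right)=-\frac{f_\varrho}\varrho\left(2+\frac{3\varrho^2}{20}+\frac{\varrho^4}{60}\right)-f\left(\frac14+\frac{7\varrho^2}{150}\right)-\frac\zeta3 .
$$
Truncate the alternating series of $-f_\varrho/\varrho$ after $\varrho^6$, and that of $f$ after $\varrho^8$. Put $\theta=\varrho^2/10<1$ and use $\theta^5\le\theta^4$. The right side is then at least
$$
\begin{aligned}
&0.083-0.3\theta+0.807\theta^2-0.761\theta^3+0.2\theta^4\\
&\quad=0.083(1-\theta)^4+0.032\,\theta(1-\theta)^3+0.405\,\theta^2(1-\theta)^2+0.285\,\theta^3(1-\theta)+0.029\,\theta^4>0 .
\end{aligned}
$$
Pairing $Dq-q/(3\varrho^2f)$ with the positive fundamental eigenfunction gives $z_0/w_c>1/3$.

(c) We have just seen that $z_0>0$ for small $w_c$. A zero mode has constant $\delta(\alpha h)$, so it solves the linearized equilibrium equations and is tangent to the family of stars. Then $q(R)=0$ forces $dM/dw_c=0$. ∎

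### 2.5 The solutions

For a star with a node at $r_0$, define
$$
\tau=\frac{r-r_0}\epsilon,\qquad\ell=\epsilon\ln^2\epsilon,\qquad r_\pm=r_0\pm\ell,\qquad W=[r_-,r_+],\qquad\vartheta=\epsilon^{2/3}.
$$
Fix $d>0$ with $[R_s-2d,R_s+2d]\subset(0,R)$.

**Proposition 2.** *For small $\epsilon$ there is a smooth star with $w(0)=w_c$ and exactly one node $r_0$. As $\epsilon\to0$, one has $r_0\to R_s$ and the following properties.*

*(P1) Bulk. $(N,h,h')\to(N_f,h_f,h_f')$ uniformly, $w'<0$ for $r>0$, and $\phi,\gamma$ are bounded. Also $\phi^2-w_+\to0$ and $\gamma\to0$ uniformly on sets where $|\tau|\to\infty$. Beyond any fixed $\bar r>R$, both $\phi$ and $\gamma$ are $O(e^{-c(r-\bar r)/\epsilon})$.*

*(P2) Shell. As a function of $\tau$, $\phi$ converges in $C^2_{\rm loc}$ to the kink $-\sqrt w\tanh\kappa\tau$, where $\kappa=\sqrt{w/2N}$ and $w,N$ take their fluid values at the node. For $|r-r_0|\le d/2$,*
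$$
|w-\phi^2|+|\gamma|+|\epsilon^2\phi''|\le C(e^{-c|\tau|}+\epsilon).\tag{8}
$$

*(P3) Surface. Let $w(R_\epsilon)=0$ and $r_1=R_\epsilon+\vartheta$. Then $|\phi|$ decreases for $r\ge R_s+d$, and*
$$
\phi^2\ge c(w_++\vartheta)\ \text{ on }[R_s+d,r_1],\qquad Y:=-\frac{\phi'}\phi\ge\frac{c\sqrt{|w|}}\epsilon\ \text{ on }[r_1,\infty).
$$

*Proof.* We glue two solutions of opposite sign, in the manner of Nehari [22], and find the metric and the node as a fixed point.

*Step 1: prescribed metric and node.* Let $\mathcal C$ be the set of $L$-Lipschitz pairs $(N,h)$ within a small fixed uniform distance of $(N_f,h_f)$. It is convex, and compact for locally uniform convergence. Let $J=[R_s-d,R_s+d]$.

Given $(N,h,r_0)\in\mathcal C\times J$, minimize $\int[\epsilon^2a\phi'^2+\sigma r^2(\phi^4/2-w\phi^2)]$ on each side of $r_0$, with $\phi(r_0)=0$. For small $\epsilon$ this gives a solution of (2) that is positive inside and negative outside. It is unique by the Brezis–Oswald argument [23], and hence depends continuously on the data. The maximum principle gives $\phi^2\le\sup w$ and exponential decay where $w\le-c$. Integrating (2) over intervals of length $\epsilon$ bounds $\gamma$, independently of $L$.

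Rescale lengths by $\epsilon$ around any sequence of points. The limits are bounded solutions of $NF''+(w-F^2)F=0$ with constant coefficients, or of its three-dimensional radial version at the centre. They have one sign on each side of the node. If $w\le0$, then $F=0$. If $w>0$, then $F\not\equiv0$, since otherwise Sturm comparison would give $\phi$ another zero. The only remaining possibilities are $F^2=w$ and, at the node, the kink. This proves the limits of $\phi$ and $\gamma$ in (P1) and (P2), uniformly in the data and for now with the prescribed $w$ and $N$.

*Step 2: the fixed point.* By Step 1, the differences $e_\rho=\rho-\rho_f(w)$ and $e_P=P-P_f(w)$ are bounded and tend to zero in $L^1((1+r)^3dr)$. Solve (3) for new functions $(\tilde N,\tilde h)$, with sources $\rho_f(\tilde w)+e_\rho$ and $P_f(\tilde w)+e_P$, and with $\tilde w(0)=w_c$. By Gronwall's inequality they converge uniformly to $(N_f,h_f)$. Their derivatives are bounded independently of $L$. So they lie in $\mathcal C$ if $L$ is chosen large and then $\epsilon$ small.

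Let $[\![E]\!]=E(r_0^+)-E(r_0^-)$, and let $\tilde r_0$ be the point of $J$ nearest to $r_0+[\![E]\!]$. The map $(N,h,r_0)\mapsto(\tilde N,\tilde h,\tilde r_0)$ has a fixed point by the Schauder–Tychonoff theorem. There (3) holds, and (2) and (4) hold on each side of $r_0$. Since $E=0$ on a kink, $P\to P_f$ uniformly. Hence $h'\to h_f'$, and $m+r^3P>0$ gives $w'<0$.

*Step 3: the position of the node.* Fix $\bar r$ near $r_0$. Where $|\tau|$ is large, $F=|\phi|-\sqrt{w(\bar r)}$ satisfies $-\epsilon^2(aF')'+c_1(r)F=O(|r-\bar r|)$, with $c_1\ge c$. Compare $F$ with a multiple of $\epsilon\cosh(c(r-\bar r)/\epsilon)+e^{-c|\tau|}$ and evaluate at $\bar r$. This bounds $w-\phi^2$ as in (8), and (2) then bounds the derivatives.

For the kink,
$$
\int\gamma^2d\tau=\sqrt N\,T,\qquad\int(w-\phi^2)\,d\tau=\frac{3\sqrt N\,T}{w}.
$$
Integrating (4) over $W$ and using (8) therefore gives
$$
[\![E]\!]=\epsilon\sqrt N\,T\left(\frac2r-\beta g\right)+o(\epsilon)=\epsilon\sqrt N\,T\,\frac{V'}V\bigg|_{r_0}+o(\epsilon).\tag{9}
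$$
By Lemma 1(a), this moves either endpoint of $J$ inwards. The fixed point is thus interior, and $[\![E]\!]=\frac12[\![\gamma^2]\!]=0$. So $\phi$ is smooth, and (9) gives $r_0\to R_s$.

*Step 4: the surface.* If $|\phi|$ had a critical point beyond $r_0$ with $\phi^2\ge w$, it would increase from there on, because $w'<0$. So $|\phi|$ has a single maximum beyond $r_0$. By (P1) this lies before $R_s+d$.

Let $C_1$ be a large constant and $R_s+d\le r\le R_\epsilon-C_1\vartheta$. Then $\phi(r)^2\ge c(R_\epsilon-r)$, since otherwise monotonicity and Sturm comparison would produce a zero in $[r,(r+R_\epsilon)/2]$. Next use the Riccati equation
$$
Y'=Y^2-\frac GNY-\frac{\phi^2-w}{\epsilon^2N}.
$$
Wherever $|r-R_\epsilon|\le C_1\vartheta$ and $\phi^2\le\vartheta$, it gives $Y\le C/\vartheta$, since a larger $Y$ would blow up within a distance $\vartheta$. Hence $\phi^2\ge c\vartheta$ up to $r_1$. Finally, if $Y<c\sqrt{|w|}/\epsilon$ at some $r\ge r_1$, with $c$ small, the same equation would drive $Y$ below zero. This is impossible. ∎

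## 3 Radial perturbations

### 3.1 Basic equations

Put $\varpi=\omega b\phi$ and write
$$
\psi=e^{-i\omega t/\epsilon}(\phi+u+iv),\qquad\Pi=-ie^{-i\omega t/\epsilon}(\varpi+p+i\hat p).
$$
The pair $x=(u,p)=(\delta\phi,\delta\varpi)$ determines the perturbations of $|\psi|$ and of the metric. Define
$$
j=p+\omega bu,\qquad q=\int_0^r\phi j\,dr,\qquad K_1=\frac{\varpi p}{r^2}+\epsilon^2r^2\phi'u'.
$$
For $m_1=\delta m$ and $\sigma_1=\delta\ln\sigma$, the constraints give
$$
(\sigma m_1)'=\sigma NK_1+\sigma r^2(1+\phi^2)\phi u,\qquad\sigma_1'=\frac{2K_1}r .
$$
By (2), the first integrates to $\sigma m_1=\epsilon^2a\phi'u+\omega q$. The other linearized equations are
$$
\hat p=b(\omega v+\epsilon\dot u),\qquad\dot q=-\epsilon a(\phi v'-\phi'v),\qquad\epsilon\dot v=-F_p,\qquad\epsilon\,\partial_t\hat p=-F_u,\tag{10}
$$
where
$$
F_p=\delta(\varpi/b-\omega\phi),\qquad F_u=\delta\left[\sigma r^2(1+\phi^2)\phi-\omega\varpi-\epsilon^2(a\phi')'\right].
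$$

We work in the space of finite-energy perturbations that preserve the total charge,
$$
\mathcal X=\{(u,p):\ ru,\ ru',\ p/r\in L^2(0,\infty),\ q(\infty)=0\}.
$$
By charge conservation, every finite-energy mode of non-zero frequency lies in $\mathcal X$. A solution with $x\equiv0$ is a constant phase rotation.

The second variation of the mass at fixed charge is
$$
A(x,x)=\int_0^\infty\left[\frac{(p-\omega bu)^2}b+\epsilon^2au'^2+\sigma r^2(3\phi^2-w)u^2-\frac{4\sigma}rm_1K_1\right]dr.\tag{11}
$$
Let a subscript $y$ mark quantities belonging to a second perturbation. By the constraints, the integrand of the symmetric bilinear form $A(x,y)$ equals
$$
F_pp_y+F_uu_y+\left[\delta(\epsilon^2a\phi')\,u_y-\sigma_1\sigma m_{1,y}\right]'.\tag{12}
$$

The kinetic form is
$$
B(x,y)=\int_0^\infty\epsilon^2b\,uu_y\,dr+{\rm f.p.}\!\int_0^\infty\frac{qq_y}{a\phi^2}\,dr .
$$
To define the finite part, regard (2) as a linear equation for $\phi$. Let $\hat\phi$ be its second solution, with $\hat\phi'(r_0)=0$ and $a(\phi\hat\phi'-\phi'\hat\phi)=1$. Then $(\hat\phi/\phi)'=1/(a\phi^2)$, and we set
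$$
{\rm f.p.}\!\int_W\frac{qq_y}{a\phi^2}\,dr:=\left[\frac{\hat\phi}\phi qq_y\right]_{r_-}^{r_+}-\int_W\hat\phi\,(jq_y+qj_y)\,dr.\tag{13}
$$
By (P2), $|\hat\phi|\le C\epsilon(1+|\tau|)$ on $W$. If $q(r_0)=0$, the integral in $B(x,x)$ converges in the ordinary sense. Therefore
$$
B\ge0\quad\text{on the hyperplane }q(r_0)=0.\tag{14}
$$

Near the node, the second equation in (10) integrates to $\epsilon v=-\hat\phi\dot q+\phi\int\hat\phi\,\partial_tj\,dr$. Integration by parts then gives $\epsilon\int vj_y={\rm f.p.}\int\dot qq_y/(a\phi^2)$. Together with (10) and (12), this yields
$$
B(\ddot x,y)+A(x,y)=0\qquad\text{for all }y\in\mathcal X.\tag{15}
$$
A mode proportional to $e^{-i\Omega t}$ is thus a null vector of $A-zB$, with $z=\Omega^2$. Conversely, a null vector with $z\ne0$ gives a mode: define $v$ by $\epsilon\dot v=-F_p$ and reverse the steps. The frequency in the original units is $\epsilon\Omega$.

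### 3.2 Perturbations that keep the node fixed

Let $\mathcal Y=\{y\in\mathcal X:u(r_0)=0\}$. On $\mathcal Y$, let $\|y\|^2$ be (11) without its last term. By (2),
$$
\|y\|^2=\int\left[\frac{(p-\omega bu)^2}b+2\sigma r^2\phi^2u^2+\epsilon^2a\phi^2\big((u/\phi)'\big)^2\right]dr.\tag{16}
$$

**Lemma 3.** *Fix a real $z$. For small $\epsilon$, the following hold on $(\mathcal Y,\|\cdot\|)$.*

*(a) $A$ and $B$ are uniformly bounded, and $A-zB=\|\cdot\|^2+\text{compact}+o(1)$.*

*(b) If $z<z_0$, then $A-zB\ge c\|\cdot\|^2$. If $z>z_0$, then $A-zB\le-c$ on some unit vector.*

*(c) If $z$ is not a fluid eigenvalue, then $A-zB$ has a uniformly bounded inverse.*

*Proof.* *Uniform bounds.* Let
$$
\mathcal L=-\epsilon^2(N\partial_r^2+G\partial_r)+3\phi^2-w .
$$
On each side of the node, $\mathcal L|\phi|=2|\phi|^3$. Choose a smooth $\chi(\tau)\ge0$ supported in $|\tau|<1$, with $\chi(0)=1$ and $-\chi''(0)$ so large that $\mathcal L\chi\ge1$ near $\tau=0$. For a small fixed $\theta>0$, the function $S=|\phi|+\theta\chi$ is positive and satisfies, on each side,
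$$
\mathcal LS\ge c\,(\phi^2+\mathbf 1_{|\tau|\le1})\,S.\tag{17}
$$
Hence $\|y\|^2\ge c\int r^2(\phi^2+\mathbf 1_{|\tau|\le1})u^2$. By (P1)–(P3), this weight dominates $w_++\vartheta$ on $[0,r_1]$. Returning to (11) to control $u'$ and the region $w<0$, we obtain
$$
\int\left[\epsilon^2r^2u'^2+(\phi^2+|w|+\vartheta)\left(r^2u^2+\frac{j^2}{r^2}\right)\right]dr\le C\|y\|^2.\tag{18}
$$
In particular, $\int q'^2/r^2\le C\|y\|^2$ and $|q|\le Cr^{3/2}\|y\|$.

For $r\ge r_1$, the function $Q=q/(r\phi)$ decays and obeys $Q'=(Y-1/r)Q+j/r$. By (P3), $1/Y\le C|w|$ there. Multiplying by $Q$ and integrating gives
$$
Q(r_1)^2+\int_{r_1}^\infty(Y-1/r)Q^2\,dr\le\int_{r_1}^\infty\frac{j^2\,dr}{r^2(Y-1/r)}\le C\|y\|^2 .
$$
Since $Y\ge c/\vartheta$, this region contributes $O(\vartheta)\|y\|^2$ to $B$. On $[R_s+d,r_1]$, (P3) then gives
$$
|q(r)|\le|q(r_1)|+C\sqrt{r_1-r}\,\|y\|\le C|\phi(r)|\,\|y\| .
$$
By (13) and (18), the window $W$ contributes $O(\ell)\|y\|^2$ to $B$, and the term $\int\epsilon^2bu^2$ is $O(\epsilon^{4/3})\|y\|^2$.

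In the gravitational term of (11), the parts of $m_1$ and $K_1$ that contain $\phi'$ are $\epsilon\sqrt Nr^2\gamma u$ and $r^2\gamma\,\epsilon u'/\sqrt N$. They contribute $o(1)\|y\|^2$, by (18) and because $\gamma$ is bounded, decays exponentially and tends to zero in $L^2$. With $n=\omega b\phi u$, we conclude that, up to errors $o(1)\|y\|^2$,
$$
A(y,y)=\|y\|^2-2\int\frac kb\,q(q'-n)\,dr,\qquad B(y,y)=\int_{(0,r_1)\setminus W}\frac{q^2}{a\phi^2}\,dr.\tag{19}
$$
The last integrand is pointwise at most $C\|y\|^2$. The map $y\mapsto q$ is compact, so (a) follows.

*The limit.* Take unit vectors $y_\epsilon$. Along a subsequence, $q$ converges uniformly, while $n$ and $e={\rm sgn}(\phi)(p-\omega bu)$ converge weakly in $L^2(dr/r^2)$. The limits satisfy $q'=\sqrt{w_+}\,e+2n$. By (18), $n$ and $q$ vanish for $r>R$. Both integrals in (19) converge, the second by dominated convergence. By (16),
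$$
\liminf A(y_\epsilon,y_\epsilon)\ge\hat A(e,n):=\int_0^R\frac{e^2+2n^2/h^2-2kq(q'-n)}b\,dr .
$$
At fixed $q$, the form $\hat A$ is strictly convex in $n$. Completing the square shows that its minimum is $A_f(q)$.

Conversely, consider smooth pairs $(e,n)$ with compact support in $(0,R)\setminus\{R_s\}$ and $q(R)=0$. These are dense. Each defines a vector $\bar y_\epsilon\in\mathcal Y$ through the formulas for $e$ and $n$, after an $o(1)$ correction of $e$ that restores $q(\infty)=0$. For such a vector the last term of (16) tends to zero. So $A$ and $B$ converge to $\hat A$ and $B_f$ on both $(\bar y_\epsilon,\bar y_\epsilon)$ and $(y_\epsilon,\bar y_\epsilon)$. This proves the second claim in (b).

Suppose that $z<z_0$ and $\limsup(A-zB)(y_\epsilon,y_\epsilon)\le0$. By (19) the limit $q$ is non-zero, yet $A_f(q)\le zB_f(q)$. This is impossible, which completes (b).

If (c) failed, $(A-zB)(y_\epsilon,\cdot)$ would tend to zero in norm for some unit vectors. Testing with $\bar y_\epsilon$ shows that the limit solves the fluid equation with eigenvalue $z$, so $q=0$. Then (19) gives $(A-zB)(y_\epsilon,y_\epsilon)\to1$, a contradiction. ∎

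### 3.3 The motion of the node

For a unit displacement of the node, individual terms of (11) are of order $1/\epsilon$, whereas their sum is of order $\epsilon$. We capture this cancellation by linearizing the identity (4).

**Lemma 4.** *There is $Z\in\mathcal X$ with $u(r_0)=-\phi'(r_0)$ such that*
$$
A(Z,Z)=\epsilon V''+o(\epsilon),\qquad B(Z,Z)=-\epsilon\,\frac V{\alpha^2N}\,\frac{6+5w}w+o(\epsilon),
$$
*with the right sides evaluated at $R_s$. Moreover, $|A(Z,y)|+|B(Z,y)|\le C\ell\|y\|$ for all $y\in\mathcal Y$.*

*Proof.* *Construction.* On $W$ we solve the linearization of (2) and (3), allowing $u'$ to jump at $r_0$. We use comoving variations $\Delta=\delta+\partial_r$, which obey the same linearized equations with $\Delta r=1$. The scalar equation is
$$
\mathcal L\,\Delta\phi=\phi\,\Delta w+\epsilon^2\phi''\Delta N+\epsilon^2\phi'\Delta G.\tag{20}
$$
Impose
$$
\Delta\phi(r_0)=0,\qquad u(r_\pm)=0,\qquad\delta m(r_-)=\delta h(r_-)=0 .
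$$
By (8), the corresponding data for $\Delta\phi$, $\Delta m$ and $\Delta h$ are $O(1)$.

By (17) and the maximum principle, the Dirichlet problem for $\mathcal L$ on each half of $W$ is solvable. It bounds $\sup(|\Delta\phi|+\epsilon|\Delta\phi'|)$ by the suprema of the source and the boundary data. The equations for $\Delta m$ and $\Delta h$ have bounded coefficients and are integrated over a length $2\ell$. Iterating between the two problems is therefore a contraction with ratio $O(\ell)$.

We obtain a solution with $\Delta\phi,\ \epsilon\Delta\phi'=O(1)$, and with
$$
\Delta m=m'(r_-)+O(\ell),\qquad\Delta h=h'(r_-)+O(\ell).
$$
In particular, $\Delta w\to w_f'(R_s)$ and $\Delta N\to N_f'(R_s)$.

On $\ell/2\le|r-r_0|\le\ell$, (8) shows that $m'$ and $h'$ are within $O(\ell)$ of their values at $r_-$. So $\delta m,\delta h=O(\ell)$ there, and the $\delta$-version of (20) gives $\mathcal Lu=O(\ell)$. Since $3\phi^2-w\ge c$ in this region, comparison with exponentials gives $u=O(\ell)$ within a distance $\epsilon$ of $r_\pm$. Hence $\epsilon u'(r_\pm)=O(\ell)$.

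On $W$, set $\sigma_1=-\delta h/h-\delta N/2N$ and $p=\delta(\omega b\phi)$. Then $F_p=F_u=0$ away from $r_0$, and
$$
u=-\phi'+O(1),\qquad j=-2\omega b\phi'+O(1),\qquad q=\omega b(w-\phi^2)+O(\ell).\tag{21}
$$
Outside $W$, set $u=0$, and let $p$ be a bump of size $O(\ell)$ in $[R_s+d,R_s+2d]$ that makes $q(\infty)=0$. This defines $Z$.

*The form $A$.* Integrate (12) over $W$. By (18), $|u_y(r_\pm)|\le C\epsilon^{-1/2}\|y\|$ and $|m_{1,y}(r_\pm)|\le C\|y\|$. For $Z$ we have $\delta(\epsilon^2a\phi')=O(\epsilon\ell)$ and $\sigma_1=O(\ell)$ at $r_\pm$. So the end terms are $O(\ell)\|y\|$, and so is the contribution from outside $W$. This proves the bound on $A(Z,y)$.

For $y=Z$ these contributions are $O(\ell^2)=o(\epsilon)$, and the jump at the node remains:
$$
A(Z,Z)=\epsilon^2a\phi'[\![u']\!]+o(\epsilon)=\sigma r^2[\![\Delta E]\!]+o(\epsilon).\tag{22}
$$

To compute the jump, let $\epsilon\to0$ in (20) at fixed $\tau$. Bounded homogeneous solutions on a half-line are multiples of ${\rm sech}^2\kappa\tau$, which does not vanish at $\tau=0$. The limit is therefore unique:
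$$
\Delta\phi\to(w_f'\,\partial_w+N_f'\,\partial_N)\left(-\sqrt w\tanh\kappa\tau\right).
$$
Every kink has $E=0$, so $\Delta E\to0$ and $\Delta g\to g_f'$ at fixed $\tau$.

Next subtract from $\Delta\phi$ the constant ${\rm sgn}(\phi)\,\Delta w(r_0)/(2\sqrt{w(r_0)})$ on each side. By (8) and (20), $\mathcal L$ maps the difference to $O(e^{-c|\tau|}+\ell)$. Comparison gives
$$
|\Delta(w-\phi^2)|+|\Delta\gamma|\le C(e^{-c|\tau|}+\ell)\qquad\text{for }|r-r_0|\le\ell/2 .
$$
Integrate the linearization of (4) over this smaller interval. The end terms are $O(\epsilon\ell)$, and the $O(\ell)$ tails contribute $O(\ell^2)$. By dominated convergence, the rest is the variation of the kink integrals that gave (9). Thus
$$
[\![\Delta E]\!]=\epsilon\left(\sqrt N\,T\,\frac{V'}V\right)'+o(\epsilon)=\epsilon\sqrt N\,T\,\frac{V''}V+o(\epsilon).
$$
With (22), this gives $A(Z,Z)=\epsilon V''+o(\epsilon)$.

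*The form $B$.* The bound on $B(Z,y)$ follows from (13), (18) and (21), since $\int_W|\hat\phi j|=O(\epsilon)$. In $B(Z,Z)$, the first term is $\epsilon bT/\sqrt N+o(\epsilon)$.

For the second term put $\xi=\kappa\tau$. On the kink, $\hat\phi/\phi=\epsilon(\xi-\coth\xi)/(a\kappa w)$. Dominated convergence in (13) gives, up to $o(\epsilon)$,
$$
-\frac{\epsilon\,\omega^2b^2w}{a\kappa}\int_{-\infty}^\infty(\xi-\coth\xi)\,\partial_\xi({\rm sech}^4\xi)\,d\xi=-\frac{4\epsilon\,\omega^2b^2w}{a\kappa}=-\frac{\epsilon\,bT}{\sqrt N}\,\frac{6h^2}w .
$$
Adding the two terms and using $bT/\sqrt N=V/(\alpha^2N)$ completes the proof. ∎

The shell therefore sits at a maximum of its energy and has negative inertia. The ratio of the two forms tends to the positive number $z_s$.

### 3.4 Stability

**Theorem 5.** *Fix $w_c\in(0,2]$. For all sufficiently large $\Lambda$, the one-node stars of Proposition 2 have the following properties. Frequencies and growth rates are in units of $\mu$.*

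*(i) Suppose that $z_0>0$ and that $w_c$ is not one of the finitely many resonant values. Then every radial mode has a real frequency, and every solution $x\in C^2(\mathbb R;\mathcal X)$ of (15) is bounded for all time. The star has a negative-energy mode of frequency $\sqrt{z_s/\Lambda}\,(1+o(1))$, and the energy is positive on the complement of this mode.*

*(ii) If $z_0>0$, then whether or not $w_c$ is resonant, no radial mode has a growth rate larger than $C\Lambda^{-3/4}\ln^2\Lambda$.*

*(iii) If $z_0<0$, there is a purely growing radial mode with rate $\sqrt{|z_0|/\Lambda}\,(1+o(1))$.*

*Proof.* Rescale $Z$ so that $B(Z,Z)=-1$, and put $\eta=\ell/\sqrt\epsilon\to0$. Then $\mathcal X=\mathbb RZ\oplus\mathcal Y$, and Lemma 4 gives
$$
(A-zB)(Z,Z)=z-z_\epsilon,\qquad z_\epsilon\to z_s,\qquad|A(Z,y)|+|B(Z,y)|\le C\eta\|y\|.\tag{23}
$$
By (14), $B$ is not negative definite on any plane. Hence $B\ge0$ on the $B$-orthogonal complement of any vector on which it is negative.

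(i) By Lemma 3(c), for real $z$ in a fixed neighbourhood of $z_s$ there is a unique $y(z)\in\mathcal Y$ such that $(A-zB)(Z+y(z),\cdot)$ vanishes on $\mathcal Y$. It is continuous in $z$, and $\|y(z)\|\le C\eta$. The remaining equation is
$$
0=(A-zB)(Z+y(z),Z)=z-z_\epsilon+O(\eta^2).
$$
It has a real root $z_*=z_s+o(1)$. Thus $x_*=Z+y(z_*)$ is a mode, with $B(x_*,x_*)<0$ and $A(x_*,x_*)=z_*B(x_*,x_*)<0$.

Let $\mathcal X_+$ be the $B$-orthogonal complement of $x_*$. It is also the $A$-orthogonal complement, and $B\ge0$ on it. Any $x_+\in\mathcal X_+$ can be written as $y+\nu x_*$ with $y\in\mathcal Y$. Lemma 3(b) with $z=0$ then gives
$$
A(x_+,x_+)=A(y,y)+\nu^2|A(x_*,x_*)|\ge c\,(\|y\|^2+\nu^2).
$$
Now decompose a solution of (15) as $X(t)x_*+x_+(t)$. Then $\ddot X+z_*X=0$, and the quantity
$$
\dot X^2+z_*X^2+A(x_+,x_+)+B(\dot x_+,\dot x_+)
$$
is conserved. It controls the norm of $x$, so $x$ is bounded. In particular, no mode can have a non-real frequency.

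(ii) Extend the forms as Hermitian forms, and let $x=XZ+y$ be an eigenvector with eigenvalue $z$. Testing with $Z$ gives
$$
|z-z_\epsilon|\,|X|\le C\eta(1+|z|)\|y\|.\tag{24}
$$
If $z$ is not real, then $A(x,x)=zB(x,x)$ forces $A(x,x)=0$. Lemma 3(b) and (23) then give $\|y\|\le C|X|$. So (24) gives $|z-z_\epsilon|\le C\eta$, and the growth rate is at most $C\epsilon\eta$. This is the stated bound.

It remains to exclude real $z\le0$. In that case (24) gives $|X|\le C\eta\|y\|$. Hence $A(x,x)\ge c\|y\|^2$ and $|B(x,x)|\le C\|y\|^2$, so $|z|\ge c$. The vector $x+B(x,Z)Z$ is $B$-orthogonal to $Z$, which implies $-B(x,x)\le|B(x,Z)|^2$. Therefore
$$
\frac{c\|y\|^2}{|z|}\le-B(x,x)\le\frac{|A(x,Z)|^2}{z^2}\le\frac{C\eta^2\|y\|^2}{z^2}.
$$
This gives $|z|\le C\eta^2$, a contradiction.

(iii) For real $z$ near $z_0<0$, use (23) to eliminate $X$. The result is a form on $\mathcal Y$ that is continuous in $z$ and equals $A-zB+O(\eta^2)$. By Lemma 3(b), it is coercive just below $z_0$ and has a negative direction just above. By Lemma 3(a) it is Fredholm, so it has a null vector at the first $z$ where coercivity fails. This yields a mode with $z=z_0+o(1)<0$. ∎

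## 4 Conclusions

We have proved that a strong quartic self-interaction stabilizes one-node boson stars against linear radial perturbations, for all times and in full General Relativity. This is the linear version of the demonstration proposed in [5], and the one-node case of the question raised in [7]. By Lemma 1(c), the condition $z_0>0$ holds from the dilute limit up to the first critical point of the fluid mass. This range is the large-$\Lambda$ counterpart of the candidate stable branch of [5].

The proof also identifies the mechanism. The excited star never becomes a minimum of the energy. Instead, the self-interaction confines the one negative direction to a thin shell, whose coupling to the rest of the star is $O(\Lambda^{-1/4}\ln^2\Lambda)$. So weak a coupling can destabilize the star only near a resonance.

Resonances do occur. In dilute stars $z_s<z_0$, while $z_s$ remains positive when $z_0$ falls to zero, so the two cross before the fluid becomes unstable. This suggests a narrow window of oscillatory instability below the maximum mass, even at very large $\Lambda$. We have bounded the growth rate at the resonance, but have not shown that it is non-zero.

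The argument gives no explicit threshold for $\Lambda$, so it does not certify the particular models evolved in [5]. Nor does it show that the stars of Proposition 2 are the only one-node stars with a given $w_c$. Non-linear stability and stars with two or more nodes remain open.
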